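\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\title{Sorting a Disordered Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stack of half-wave layers is transparent at its design wavelength, whatever the order of the layers. Hilke proposed choosing this order at random, so that Anderson localization removes the other wavelengths \cite{Hilke}. The resulting filter has two weaknesses. Its line narrows only as $N^{-1/2}$ with the number $N$ of layers, and individual samples leak through resonances that a logarithmic average conceals \cite{Frisch,Azbel,GK}. Here we prove that the same two kinds of layers, suitably sorted, give a filter with neither weakness. To keep the transmission below $e^{-R}$ at {\em every} detuning above $\delta_0$, of order $R/\delta_0$ layers are necessary and sufficient, whereas the random stack needs $R/\delta_0^2$ for its typical transmission alone. We also determine exactly which monotone line shapes are possible. These results cover the whole spectrum if the index ratio exceeds 2, and an explicit window otherwise. The lower bound is a causality sum rule, recently applied to broadband mirrors \cite{Kats}. What is new is a proof that it can be met at all wavelengths at once, up to an explicit factor. For deep rejection and a narrow line this factor is below 2.6 for the indices 1 and 3, and at most 1.61 in the limit of weak contrast. The same factor applies to mirrors of arbitrarily wide band. Finally, we show that truncating a fixed sequence of layers, however it is correlated, never gives uniform exponential rejection.
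\end{abstract}

\maketitle

We consider $N$ lossless, nondispersive layers in vacuum, illuminated at normal incidence. Each layer has one of two refractive indices, $1\le n_0<n_1$, and a layer of index $n$ has thickness $\lambda_0/2n$. Light of wavelength $\lambda$ then acquires the phase $\pi\lambda_0/\lambda$ in every layer. The transmission $T$ depends only on the detuning $\delta\in[0,\pi/2]$, defined as the distance from this phase to the nearest multiple of $\pi$. At $\delta=0$ we have $T=1$ for every order of the layers \cite{Crisanti,Hilke}. The contrast enters through
\be
\rho=\frac{n_1}{n_0},\qquad r=\frac{\rho-1}{\rho+1},\qquad \chi=\frac1{\sqrt{1-r^2}},\qquad G=\pi(\chi-1).
\ee
We will control $T$ on a window $0<\delta\le\delta_m$. If $\rho>2$, as for the indices 1 and 3 of Ref.~\cite{Hilke}, we may take $\delta_m=\pi/2$, which is the entire spectrum. For arbitrary contrast we may take any $\delta_m<\pi/2$ with
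\be
\sin(\delta_m/4)<r\cos\delta_m. \label{window}
\ee
For GaN and InN (indices 2.3 and 3.1) this allows $\delta_m=0.5$, which spans 432--594 nm when $\lambda_0=500$ nm.

For a random order, the typical value of $\ln(1/T)$ grows like $N\delta^2$ \cite{Hilke,JSS}. Correlations can change the power of $\delta$ or open windows of high transmission \cite{IKM,Zakeri,Zhao,Yuan}. These results describe the typical or average behavior at a given wavelength. A filter, however, is one sample exposed to all wavelengths, and a mode localized near its middle transmits strongly at its own frequency \cite{Frisch,Azbel}. For independent layers this was made rigorous, on the exponential scale, in Ref.~\cite{GK}. Ordered stacks face the same difficulty. Staggered and chirped mirrors are classical \cite{Heavens,Turner,Szipocs,Popov}, but two reflecting sections separated by a transparent one form a cavity and can leak \cite{Turner}. Kats recently turned a sum rule into a lower bound on the thickness of a broadband mirror, and found numerically optimized designs at roughly twice that bound \cite{Kats}. We know of no proof that such a bound can be approached.

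To state our results, let a {\em specification} be a nondecreasing function $F\ge0$ on $(0,\infty)$, constant for $\delta\ge\delta_m$, with $I_2[F]<\infty$. Here
\be
I_s[F]=\int_0^\infty F(\delta)\,\delta^{-s}\,d\delta ,
\ee
and one has $I_{7/4}[F]\le 2I_2[F]$. We also need the decay per period of a Bragg mirror with phase $x$ in each material,
\be
\gamma(x)=2\,{\rm arccosh}\max(1,\chi|\sin x|).
\ee
Its first gap is $[x_-,x_+]$, with $x_\pm=\pi/2\pm\arcsin r$. We set
\be
a_s=\int_0^\pi\frac{\gamma(x)}{x^s}\,dx,\qquad b_s=\int_\pi^\infty\frac{\gamma(x)}{x^s}\,dx,\qquad \Omega=\frac{G\,x_+}{a_1-x_+b_2}.
\ee
The denominator is shown below to be positive for every contrast. We prove three statements, of which (B) is the main one.

(A) {\em Every stack with $T\le e^{-F}$ on the window satisfies}
\be
GN\ \ge\ \int_0^{\delta_m}\big[F(\delta)-\ln(n_0n_1)\big]_+\,\frac{d\delta}{\sin^2\delta}. \label{lower}
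\ee

(B) {\em For every $\varepsilon>0$ there is a constant $C$, depending only on $n_0,n_1,\delta_m$ and $\varepsilon$, such that for every specification $F$ there is a stack with}
\be
T(\delta)\le e^{C-F(\delta)}\quad\mbox{\em for all }0<\delta\le\delta_m,\qquad
N\le(\Omega+\varepsilon)\frac{I_2[F]}{G}+C\big(1+I_{7/4}[F]\big). \label{upper}
\ee

(C) {\em Let $T_N$ be the transmission of the first $N$ layers of any infinite sequence. If $0<n_1^2\delta_1<\delta_2\le\pi/2$, then}
\be
\sum_N\ \max_{\delta_1\le\delta\le\delta_2}T_N(\delta)=\infty. \label{nogo}
\ee

For example, let $N_{\min}$ be the least number of layers for which $T\le e^{-R}$ on all of $[\delta_0,\delta_m]$. Apply (A) to a step of height $R$ at $\delta_0$, and (B) to a step of height $R+C$. As $R\to\infty$ and $\delta_0\to0$, this gives
\be
1-o(1)\ \le\ \frac{G\,\delta_0}{R}\,N_{\min}\ \le\ \Omega+o(1). \label{step}
\ee
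At fixed rejection the line width is therefore of order $1/N$, and no ordering does better. By (C), on the other hand, every realization of every disorder has peaks higher than $N^{-2}$ in a fixed stop band, for infinitely many $N$.

The calculations use the usual transfer matrices \cite{Chilwell}. With the fields normalized to a reference index $n_a$, a layer of index $n$ and phase $\phi$ has the real matrix
\be
\begin{pmatrix}\cos\phi&(n_a/n)\sin\phi\\-(n/n_a)\sin\phi&\cos\phi\end{pmatrix}. \label{layer}
\ee
This is a diagonal conjugate of the rotation ${\sf R}(\phi)$ obtained for $n=n_a$. Let $M$ be the product over the stack, put $e_\pm=(1,\pm i)^T/\sqrt2$, and write $Me_-=\xi_+e_++\xi_-e_-$. Between half-spaces of index $n_a$, the reflection amplitude is $f=\xi_+/\xi_-$ and the transmission is $T_a$, where
\be
\xi_-=\tfrac12\big[M_{11}+M_{22}-i(M_{12}-M_{21})\big],\qquad T_a=|\xi_-|^{-2}=1-|f|^2=\cosh^{-2}\big(\ln\|M\|\big).
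\ee
Hence $\ln T_a$ and $\ln T$ differ by at most $2\ln n_a$. In the basis $e_\pm$, real diagonal matrices of determinant one preserve the form $|\xi_-|^2-|\xi_+|^2$. The matrix $e^{i\phi}{\sf R}(\phi)={\rm diag}(e^{2i\phi},1)$ does not decrease this form when ${\rm Im}\,\phi\ge0$.

Statement (A) follows from a relation of Bode's type \cite{Bode,Zhukovsky,Norris,Kats}, which we derive for completeness. Allow arbitrary indices $\tilde n_j$ and optical thicknesses $t_j$, with $L=\sum t_j$ and $\phi_j=kt_j$, where $k=2\pi/\lambda$. The function $\Phi(k)=e^{ikL}\xi_-(k)$ is bounded and analytic in the upper half-plane, and $|\Phi|\ge1$ there by the property just noted. So $\ln|\Phi|$ is the Poisson integral of $\frac12\ln(1/T_a)$. Suppose that $T_a(k_0)=1$. Dividing $\ln|\Phi(k_0+iy)|$ by $y$ and letting $y\downarrow0$, we find by monotone convergence
\be
\int_{-\infty}^\infty\frac{\ln(1/T_a)}{(k-k_0)^2}\,dk=2\pi(\tau-L),\qquad \tau=-{\rm Im}\,\frac{\xi_-'(k_0)}{\xi_-(k_0)}, \label{bode}
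\ee
where $\tau$ is the group delay. If every layer matrix is plus or minus the identity at $k_0$, differentiation gives $\tau=\frac12\sum t_j(\tilde n_j/n_a+n_a/\tilde n_j)$. For our two materials and $n_a=\sqrt{n_0n_1}$, this equals $\chi L$. For half-wave layers we fold the integral using $\sum_m(\delta+m\pi)^{-2}=\sin^{-2}\delta$, and obtain
\be
\int_0^{\pi/2}\frac{\ln(1/T_a)}{\sin^2\delta}\,d\delta=GN .
\ee
Since $\ln(1/T_a)\ge[\ln(1/T)-\ln(n_0n_1)]_+$, this proves (A).

We now turn to the construction, and take $n_a=n_0$. The building blocks are symmetric cells \cite{Epstein}, with $q$ layers of index $n_1$ between two slabs of $p/2$ layers of index $n_0$. We fix one type of cell for each period $P=2,3,\dots$, by letting $p$ be the odd integer in $[P/2-1,P/2+1)$ and $q=P-p$. This gives
\[
(p,q)=(1,1),\ (1,2),\ (1,3),\ (3,2),\ (3,3),\ (3,4),\ (3,5),\ (5,4),\ (5,5),\dots
\]
Both $\min(p,q)$ and $\max(p,q)$ are nondecreasing in $P$, and $|p-q|\le2$. Since $p$ is odd, adjacent cells join into whole layers. Completing the half-layers at the two ends adds one layer in total and leaves $\|M\|$ unchanged. With $\alpha=p\delta$, $\beta=q\delta$ and $\eta=\ln\rho$, a cell has the matrix
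\be
S=\begin{pmatrix}\Delta&\mu-\nu\\-\mu-\nu&\Delta\end{pmatrix},\qquad
\begin{array}{l}
\Delta=\cos\alpha\cos\beta-\cosh\eta\,\sin\alpha\sin\beta,\\
\mu=\sin\alpha\cos\beta+\cosh\eta\,\cos\alpha\sin\beta,\\
\nu=\sinh\eta\,\sin\beta .
\end{array} \label{cell}
\ee
It satisfies $\Delta^2+\mu^2-\nu^2=1$ and $\|S\|\le\rho$.

Define $Z=\tan(\alpha/2)\tan(\beta/2)$ if $\alpha,\beta<\pi$, and $Z=\infty$ otherwise. For finite $Z$ we have $\Delta<1$ and
\be
\Delta+1=2\cos^2(\alpha/2)\cos^2(\beta/2)\,(1-\rho Z)(1-Z/\rho).
\ee
We call a cell {\em transparent} if $Z<1/\rho$, in which case $|\Delta|<1$. We call it a {\em barrier} if $1/\rho\le Z\le\rho$, in which case $\Delta\le-1$. Now $Z$ is nondecreasing in both $P$ and $\delta$. If the cells are sorted by increasing $P$, then at every detuning the transparent cells come first, the barrier cells next, and the remaining cells last. Since $\|M^{-1}\|=\|M\|$ for $2\times2$ matrices of determinant one,
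\be
\ln\|M\|\ \ge\ \ln\|M_{\rm bar}\|-\ln\|M_{\rm tr}\|-\ln\|M_{\rm rest}\|. \label{split}
\ee
This bound holds whatever the phases, so it includes the worst resonance. The task is to make its first term dominate at every $\delta$.

Every detuning in the window lies strictly inside the barrier range of some type. Indeed, for $\alpha,\beta<\pi$ the condition $1/\rho<Z<\rho$ reads
\be
|\cos(P\delta/2)|<r\cos\big((p-q)\delta/2\big).
\ee
Let $P$ be an integer nearest to $\pi/\delta$. Then $\alpha,\beta\le(P-1)\delta<\pi$, the left side is at most $\sin(\delta/4)$, and the right side is at least $r\cos\delta$. So (\ref{window}) suffices. If $\rho>2$, then $r>1/3$ and this argument covers $\cos\delta\ge2/3$, where $\sin(\delta/4)<2/9$. The range $1/3\le\cos\delta\le2/3$ is covered by $P=3$, for which the condition is $|2\cos\delta-1|<r$. The range $\cos\delta\le1/3$ is covered by $P=2$, for which it is $\cos\delta<r$.

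Barrier cells cannot cancel one another. For such a cell write $|\Delta|=\cosh\Gamma$. Since $0<\beta<\pi$ and $\nu^2-\mu^2=\sinh^2\Gamma$, we have $\nu\ge|\mu|$, so $-S$ has nonnegative entries. If $v$ has positive components and $v'=-Sv$, the inequality of arithmetic and geometric means gives
\[
v_1'v_2'\ge(\cosh^2\Gamma+\sinh^2\Gamma+2\cosh\Gamma\sinh\Gamma)\,v_1v_2=e^{2\Gamma}v_1v_2 .
\]
This is Wojtkowski's estimate \cite{Wojtkowski}. Starting from $v=(1,1)$, we obtain
\be
\ln\|M_{\rm bar}\|\ge\sum_{\rm barrier}\Gamma . \label{bar}
\ee

For the other two terms in (\ref{split}) we need upper bounds. A transparent cell with $\Delta=\cos\vartheta$ has powers $S^m=\cos m\vartheta+(S-\Delta)\sin m\vartheta/\sin\vartheta$. Therefore
\be
\|S^m\|\le1+(\rho+1)m. \label{power}
\ee
For a fixed type, $\|S^m\|$ is also bounded uniformly in $m$ as $\delta\to0$, because $S-\Delta=O(\delta)$ and $1-\Delta\ge1-\cos P\delta$.

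Most of our cells will be {\em balanced}, meaning that $p=q=\ell$ with $\ell$ odd. Their matrix $S(x)$ depends only on $x=\ell\delta$, through
\be
\Delta=1-2\chi^2\sin^2x,\qquad \mu\mp\nu=2\chi^2\sin x\,(\cos x\mp r).
\ee
Its spectral radius is $e^{\gamma(x)}$, and it is a barrier exactly for $x_-\le x\le x_+$. From here on, $C_0$ denotes constants that depend only on the two indices. For small $\sigma>0$ put
\[
u_\pm(x)=\max(|\cos x\pm r|,\sigma),\qquad D={\rm diag}(t,1/t),\qquad t^4=u_-/u_+,\qquad \gamma_\sigma(x)=\ln\|D^{-1}SD\| .
\]
If $|\cos x\pm r|\ge\sigma$ for both signs, the off-diagonal entries of $D^{-1}SD$ have equal modulus. The matrix is then symmetric or a rotation, and $\gamma_\sigma=\gamma$. Otherwise both entries are at most $2\chi^2\sqrt{2\sigma}$ in modulus, and $|\Delta|\le1+C_0\sigma$. Thus $\gamma_\sigma\le\gamma+C_0\sqrt\sigma$ everywhere, and $\gamma_\sigma=0$ on $[0,x_-/2]$ when $\sigma$ is small. Now insert the matrices $D(x_j)$ into a product with $0\le x_1\le\dots\le x_m\le X$. The cost is at most $2\max|\ln t|+\sum_j|\ln t(x_{j+1})-\ln t(x_j)|$. Since $\ln t$ is Lipschitz and the $x_j$ are ordered, this cost is bounded independently of $m$:
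\be
\ln\|S(x_1)\cdots S(x_m)\|\le\sum_j\gamma_\sigma(x_j)+C_{\sigma,X}. \label{adiabatic}
\ee

These estimates suggest counting the first gap positively and all higher gaps negatively. We therefore set $\tilde\gamma=\gamma$ on $[0,\pi]$ and $\tilde\gamma=-\gamma$ beyond. Call a positive function $\bar w$ on $(0,\infty)$ {\em regular} if $\ell^{7/4}\bar w(\ell)$ is nonincreasing and $\ell^3\bar w(\ell)$ is nondecreasing. With $W(\delta)=\bar w(1/\delta)/\delta$ and $\psi(x)=\min(x^{-7/4},x^{-3})$, regularity implies
\be
\psi(x)\,W(\delta)\le\bar w(x/\delta)/\delta\le\max(x^{-7/4},x^{-3})\,W(\delta). \label{regular}
\ee
The following design rule turns a density $w$ of balanced cells into a filter.

(D) {\em Let $\bar w$ be regular, and let $0\le w\le\bar w$ with $\int_1^\infty\ell w\,d\ell<\infty$. For every $\varepsilon>0$ there is a stack with}
\be
N\le2\int_1^\infty\ell w\,d\ell+C\big(1+\bar w(1)\big),\qquad
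\ln\frac1{T(\delta)}\ge2\int_0^\infty\tilde\gamma(\ell\delta)\,w(\ell)\,d\ell-\varepsilon W(\delta)-C \label{design}
\ee
{\em on the whole window. The constant $C$ depends only on $n_0,n_1,\delta_m$ and $\varepsilon$.}

The stack consists of a main set of cells and an auxiliary set, merged and sorted by increasing $P$. For each integer $1\le j\le\int_1^\infty w$, let $y_j$ be the largest $y$ with $\int_y^\infty w\ge j$, and let $\ell_j$ be the largest odd integer not exceeding $y_j$. The main set contains one balanced cell with $\ell=\ell_j$ for each $j$. By construction,
\be
\#\{j:y_j\ge y\}=\Big\lfloor\int_y^\infty w\,d\ell\Big\rfloor\qquad(y\ge1). \label{count}
\ee
Integrating over $y$ gives $\sum\ell_j\le\int_1^\infty\ell w\,d\ell$. The main set has at most $4H/3$ cells, where $H=\lceil\bar w(1)\rceil$. The auxiliary set contains
\[
h_P=B^{P_*+1-P}H
\]
cells of each type $2\le P\le P_*$. The bound on $N$ in (\ref{design}) follows. The parameters will be chosen independently of $w$ and $\bar w$, in this order: $\sigma$ and $X$, then the integer $P_*\ge4$, then the integer $B$. Since $\ln(1/T)\ge2\ln\|M\|-C_0$, it remains to bound $\ln\|M\|$ from below.

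Consider first $\delta<\pi/P_*$. The type $P_*$ has $Z=1$ at $\delta=\pi/P_*$. So every cell with $P\le P_*$ is transparent or a barrier, and the auxiliary cells never enter $M_{\rm rest}$. Those among them that are barriers only increase (\ref{bar}).

The transparent cells with $P\le P_*$ form fewer than $P_*$ blocks of identical cells, each with at most $CH$ cells. Below some fixed detuning these blocks have bounded norm. Above it, (\ref{regular}) with $x=\delta$ gives $H\le1+CW(\delta)$, and we use (\ref{power}). In both cases the blocks cost at most $C\ln(2+W)\le\varepsilon W+C$ in (\ref{split}).

All other cells in $M_{\rm tr}$ and $M_{\rm rest}$ are balanced. Let $X$ be a multiple of $\pi$. By (\ref{regular}) and (\ref{count}), at most $\frac43X^{-3/4}W$ cells have $\ell_j\delta>X$, and each of these costs at most $\ln\rho$. To the others we apply (\ref{adiabatic}), noting that at most $C_0W$ indices $j$ have $y_j\delta\ge x_-/2$. Let $\tilde\gamma_X$ equal $\tilde\gamma$ on $[0,X]$ and zero beyond. Then (\ref{split}) and (\ref{bar}) yield
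\be
\ln\|M\|\ge\sum_j\tilde\gamma_X(\ell_j\delta)-\big(C_0\sqrt\sigma+C_0X^{-3/4}+\varepsilon\big)W-C. \label{sum}
\ee
The function $\tilde\gamma_X$ is continuous, has bounded variation, and vanishes below $x_-$. Replacing $\ell_j$ by $y_j$ changes the sum by at most $C_0W\omega(2\delta)$, where $\omega$ is the modulus of continuity of $\tilde\gamma_X$. If $\pi/P_*<x_-$, an integration by parts using (\ref{count}) shows that
\[
\Big|\sum_j\tilde\gamma_X(y_j\delta)-\int_0^\infty\tilde\gamma_X(\ell\delta)\,w\,d\ell\Big|\le{\rm Var}\,\tilde\gamma_X .
\]
Finally, $\tilde\gamma_X\ge\tilde\gamma$. We take $\sigma$ small, $X$ large, and then $P_*$ so large that $\omega(2\pi/P_*)$ is small and $\pi/P_*\le\delta_m$. After renaming $\varepsilon$, this proves (\ref{design}) for $\delta<\pi/P_*$, for any fixed $B$.

Consider next $\pi/P_*\le\delta\le\delta_m$. By the covering property and compactness, there is a $\Gamma_*>0$ such that at each such $\delta$ some type $P\le P_*$ is a barrier with $\Gamma\ge\Gamma_*$. It contributes at least $\Gamma_*h_P$ to (\ref{bar}). The cells in $M_{\rm rest}$ have larger period, so there are at most $h_P/(B-1)+4h_P/(3B)$ of them. For large $B$ they cost at most $\Gamma_*h_P/2$. The transparent cells form fewer than $P_*$ blocks, and by (\ref{power}) they cost at most $P_*\ln H+C$. Since $h_P\ge BH$,
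\be
\ln\|M\|\ge(\Gamma_*B/2-P_*)H-C.
\ee
In this range the integral of $\tilde\gamma w$ in (\ref{design}) is at most $\ln\rho\int_{2x_-/\pi}^\infty\bar w\,d\ell\le C_0H$. A large enough $B$ therefore completes the proof of (D).

To deduce (B), we first check that the first gap outweighs all the others, for every contrast. Since $\gamma$ is even and $\pi$-periodic,
\be
a_1=\int_0^{\pi/2}\gamma\Big[\frac1x+\frac1{\pi-x}\Big]dx,\qquad b_s=\int_0^{\pi/2}\gamma\,Y_s\,dx,\qquad
Y_s(x)=\sum_{m\ge1}\Big[\frac1{(m\pi+x)^s}+\frac1{(m\pi+\pi-x)^s}\Big]. \label{fold}
\ee
The bracket in $a_1$ is at least $4/\pi$. The function $Y_s$ is convex and symmetric about $\pi/2$, so $Y_s\le Y_s(0)=\pi^{-s}(2\zeta(s)-1)$. For $s\ge7/4$ we have $\zeta(s)\le s/(s-1)\le7/3$. As $x_+<\pi$, it follows that
\be
x_+^{s-1}b_s\le\tfrac{11}{12}\,a_1\qquad(s=7/4,\ 2). \label{dominance}
\ee
In particular $\Omega$ is finite and positive, and $a_{7/4}\ge x_+^{-3/4}a_1>b_{7/4}$. For a regular $\bar w$ we can compare $\bar w(x/\delta)$ with $(x_+/x)^{7/4}\bar w(x_+/\delta)$, from below on the first gap and from above on the others. Together with (\ref{regular}), this gives
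\be
\int_0^\infty\tilde\gamma(\ell\delta)\,\bar w(\ell)\,d\ell\ge\kappa W(\delta),\qquad \kappa=x_+^{-5/4}(a_{7/4}-b_{7/4})>0. \label{margin}
\ee

We now choose the density so that the first gap pays both for the specification and for the higher gaps. We may assume $F\not\equiv0$. Define
\be
({\cal J}U)(\delta)=\int_\pi^\infty\gamma(x)\,U(x_+\delta/x)\,\frac{dx}x,\qquad U=\frac1{2a_1}\sum_{m\ge0}({\cal J}/a_1)^mF .
\ee
The operator ${\cal J}$ preserves nonnegative nondecreasing functions and multiplies $I_s$ by $x_+^{s-1}b_s$. By (\ref{dominance}) the series converges to a nondecreasing function, which satisfies
\be
a_1U-{\cal J}U=\frac F2,\qquad I_s[U]=\frac{I_s[F]}{2(a_1-x_+^{s-1}b_s)}\quad(s=7/4,\ 2).
\ee
Put $w_0(\ell)=U(x_+/\ell)/\ell$. On the first gap $U(x_+\delta/x)\ge U(\delta)$. Hence
\be
2\int_0^\infty\tilde\gamma(\ell\delta)\,w_0\,d\ell\ge2\,(a_1U-{\cal J}U)(\delta)=F(\delta),\qquad
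2\int_0^\infty\ell w_0\,d\ell=2x_+I_2[U]=\frac{\Omega\,I_2[F]}G .
\ee

To absorb the error term in (D), we introduce
\be
w_1(\ell)=2x_+^2\int_0^\infty U(z)\,\psi(\ell z)\,dz .
\ee
This function is finite because $\psi(x)\le x^{-2}$, and it is regular because $\psi$ is. Restricting the integral to $z\ge x_+/\ell$ shows that $w_1\ge w_0$. Moreover,
\[
\int_0^\infty\ell w_1\,d\ell=10x_+^2I_2[U],\qquad w_1(1)\le2x_+^2I_{7/4}[U].
\]
For $0<\varepsilon'<1$, apply (D) with $w=w_0+\varepsilon'w_1$, $\bar w=2w_1$, and $\varepsilon'\kappa$ in place of $\varepsilon$. By (\ref{margin}), the term $\varepsilon'w_1$ adds at least $\varepsilon'\kappa W$ to the right side of (\ref{design}), which cancels the error. Thus $\ln(1/T)\ge F-C$ on the window. The same term adds at most $C_0\varepsilon'I_2[F]$ layers, and $\bar w(1)\le C_0I_{7/4}[F]$. Taking $\varepsilon'$ small proves (B).

The factor $\Omega$ is easily estimated. We have
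\be
\int_0^{\pi/2}\gamma\,dx=\pi\ln\chi,\qquad a_2+b_2=\int_0^{\pi/2}\frac{\gamma\,dx}{\sin^2x}=G .
\ee
Indeed, both integrals vanish at $\chi=1$, and their derivatives in $\chi$ are elementary integrals equal to $\pi/\chi$ and $\pi$. On the gap, $Y_2(x)=\sin^{-2}x-x^{-2}-(\pi-x)^{-2}$ is largest at $x_-$, where $\sin x_-=1/\chi$. Equation (\ref{fold}) then gives
\be
\Omega\le\frac{\chi-1}{\ln\chi}\left[\frac4{\pi x_+}-\chi^2+\frac1{x_-^2}+\frac1{x_+^2}\right]^{-1}.
\ee
The right side is below 2.6 for the indices 1 and 3, and below 1.83 for GaN and InN. As $\rho\to1$ it tends to $\pi^2/(16-\pi^2)\simeq1.61$.

For a line with linear skirts, the last value holds at every contrast. Let $F=A\delta$ on $[\delta_0,\delta_m]$ and $F=0$ below $\delta_0$, with $\delta_0\to0$ and $A\delta_0\to\infty$. By (A), $N\ge(1-o(1))A\ln(1/\delta_0)/G$. Now use (D) with $w=\bar w=h\ell^{-2}\min(1,\pi/(\delta_0\ell))$. For $\delta\ge\delta_0$, the integral of $\tilde\gamma w$ is at least $h\delta(a_2-b_2)$ and $W=h\delta$, while $N\le(2+o(1))h\ln(1/\delta_0)$. So the specification is met with at most $G/(G-2b_2)+o(1)$ times the lower bound, and
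\be
\frac G{G-2b_2}\le\frac{\pi^2}{16-\pi^2}.
\ee
To see this, use the familiar inequality $\sin^2x\,[x^{-2}+(\pi-x)^{-2}]\ge8/\pi^2$, which gives $b_2\le(1-8/\pi^2)G$. With $x=\pi(1-z)/2$ it reads $(1+z^2)\cos^2(\pi z/2)\ge(1-z^2)^2$. This follows from the product formula for the cosine, which gives $\cos(\pi z/2)\ge(1-z^2)(1-z^2/4)$ for $|z|\le1$. Since also $b_2\le(\ln\rho)/\pi$, the factor tends to one as $\rho\to\infty$. In this limit the sorted stack is asymptotically optimal.

Statements (A) and (B) also determine the possible line shapes. Let $g\ge0$ be nondecreasing and finite on the window. {\em Stacks of every size $N$ with $T\le Ce^{-cNg(\delta)}$, for some fixed $c,C>0$, exist if and only if}
\be
\int_0^{\delta_m}\frac{g(\delta)}{\delta^2}\,d\delta<\infty .
\ee
Necessity follows by dividing (\ref{lower}) by $N$ and letting $N\to\infty$. For sufficiency, take $F=cNg$ in (B) with $c$ small, and pad with layers of index $n_0$, which do not change $\|M\|$. Thus the rate $\delta^2$ of the random stack can be raised to $\delta/\ln^2(2\pi/\delta)$, but not to $\delta$.

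The same construction gives broadband mirrors, with no restriction on the contrast. Let $L_{\min}$ be the least optical thickness of a stack of the two materials, now with arbitrary layer thicknesses, such that $T\le e^{-R}$ for all $k_1\le k\le k_2$. Then, as $R\to\infty$ and uniformly in $k_2$,
\be
\big(1-o(1)\big)\Big(\frac1{k_1}-\frac1{k_2}\Big)\ \le\ \frac{G\,L_{\min}}R\ \le\ \frac{\Omega+o(1)}{k_1}.
\ee
The lower bound is (\ref{bode}) at $k_0=0$. For the upper bound, use layers of optical thickness $t_0$, so that $\delta=kt_0$, and apply (B) to a step at $k_1t_0$. As $t_0\to0$ the band fits inside the window, and the last term of (\ref{upper}) contributes only $O(Rt_0^{1/4})$ to $L=Nt_0$. For wide bands the sum rule is therefore attained within the factor $\Omega$. This is a rigorous counterpart of the numerical observation in Ref.~\cite{Kats}, although that work measures physical thickness.

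Absorption, which was a central concern of Ref.~\cite{Hilke}, also matters less after sorting. If the indices have an imaginary part $n''$, each layer matrix at $\lambda_0$ differs from minus the identity by $O(n'')$, so $T(\lambda_0)\ge e^{-C_0n''N}$. At equal $R$ and $\delta_0$, this loss exponent is smaller than for the random stack by a factor of order $\delta_0$. Leaving the class of half-wave layers cannot reduce the order of the group delay either. By (\ref{bode}), any lossless stack with $T(\lambda_0)=1$ and rejection $R$ on $[\delta_0,\delta_m]$ has $\tau\ge(\lambda_0/2\pi)R\,(1/\delta_0-1/\delta_m)$. Our filter has $\tau\le n_1N\lambda_0/2$, which is of the same order by (\ref{step}).

It remains to prove (C), which explains why the order of the layers must depend on $N$. Take $n_a=1$, and let $f_N$ be the reflection amplitude of the first $N$ layers. Each layer acts on $f$ by a M\"obius map, which sends the unit disk into itself for ${\rm Im}\,\delta\ge0$ and is a hyperbolic isometry for real $\delta$. The points $f_N$ and $f_{N+1}$ are thus a bounded hyperbolic distance apart, so that
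\[
|f_{N+1}-f_N|\le C_0(1-|f_N|^2)=C_0T_N .
\]
Suppose that the sum (\ref{nogo}) converges. Then $f_N$ converges uniformly on $[\delta_1,\delta_2]$. By the two-constants theorem, the limit $f$ is analytic in the upper half-plane and continuous up to $(\delta_1,\delta_2)$, where $|f|=1$. Removing the first $j$ layers changes $T_N$ by a factor bounded in $N$, so the shortened sequence has a limit $f^{(j)}$ with the same properties. By Schwarz reflection, $f^{(j)}$ extends analytically across the interval. Since $|f^{(j)}|\le1$ above the axis, the Cauchy--Riemann equations show that $\arg f^{(j)}$ is nondecreasing there.

A real field vector $(\cos\theta,-\sin\theta)$ corresponds to $f=e^{2i\theta}$, and (\ref{layer}) turns it at the rate $d\theta/d\phi=n\cos^2\theta+n^{-1}\sin^2\theta$, which lies in $[1/n_1,n_1]$. Hence $\arg f-\arg f^{(j)}$ has a continuous branch with values between $2j\delta/n_1$ and $2j\delta n_1$. Choose interior points with $n_1^2\delta_1'<\delta_2'$. Then for every $j$,
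\be
\arg f(\delta_2')-\arg f(\delta_1')\ge2j\,(\delta_2'/n_1-n_1\delta_1').
\ee
The left side is finite and independent of $j$, which is a contradiction.

In summary, sorting the layers of the disordered filter removes its leaks and narrows its line from $N^{-1/2}$ to the optimal order $1/N$, at a cost within an explicit factor of the causality bound. The rejection now comes from a Bragg barrier whose position moves with the wavelength, rather than from localization. As for any half-wave stack, the harmonics $\lambda_0/m$ remain transparent. The additive constants in (B) have not been optimized, so the explicit factors refer to deep rejection. We have not determined the best constant between 1 and $\Omega$ in (\ref{step}), nor whether the filter can cover the entire spectrum when $\rho\le2$.

\end{document}
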